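\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\defined}{\triangleq}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
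\newcommand{\bz}{\mathbf{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\etal}{\textit{et al.}}

\title{Worst-Case Privacy-Utility Trade-offs with Estimation Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider how much chi-square information about useful data can be disclosed when the chi-square information about a correlated private variable is limited. Wang \etal\ bounded this privacy-utility trade-off (PUT) from above using the principal inertia components (PICs) of the source, and from below by a straight line. We replace the line by a bound given by a partition problem involving the PICs and the marginal of the useful data. For every marginal, every list of PICs and every privacy level, the new bound is optimal up to a universal constant among bounds that are invariant under a joint rescaling of the PICs and the privacy level. For uniform data the invariance requirement can be dropped. A second lower bound, given by a convex program, loses no constant: for uniform data it is asymptotically equal to the worst-case PUT whenever the rank and the utility are small compared with the alphabet size. Both bounds are achieved by one explicit family of mappings, which moves the posterior along the direction of least leakage. We also show that the known upper bound is attained for every marginal.
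\end{abstract}

\section{Introduction}

A user who hands a randomized version of her data to an analyst wants two things. The analyst should be able to estimate many features of the data, and should be unable to estimate features of a correlated secret. When accuracy means mean-squared error, both requirements are measured by $\chi^2$-information. This is the setting of Wang, Vo, Calmon, M\'edard, Duffy and Varia \cite{WVC}, who related the resulting privacy-utility trade-off (PUT) to the \textit{principal inertia components} (PICs) of the source.

Their upper bound uses all of the PICs, but it ignores the fact that a mapping must have non-negative entries. Their lower bound uses only the sum of the PICs. The two can be very far apart. For a binary secret that depends on data with $n$ possible values, they place the utility under perfect privacy between $0$ and $n-2$.

Our goal is to determine how much utility the PICs actually guarantee. We first summarize the results, then compare them with earlier work and fix notation.

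\subsection{Overview and Main Contributions}

All random variables have finite support. The private variable is $S$, the useful variable is $X$, and the disclosed variable $Y$ satisfies $S\to X\to Y$. We call $P_{S,X}$ the \textit{source}. Let $X$ take values in $[n]$, $n\geq2$, with probabilities $p_1\geq\dots\geq p_n>0$. Let $\lambda_1\geq\dots\geq\lambda_{n-1}\geq0$ be the PICs of the source, padded with zeros, and put
\[
T_k\defined\sum_{j\geq k}\lambda_j,\qquad W\defined\sum_{x}\sqrt{p_x}.
\]
Thus $T_1=\chi^2(S;X)$, and $\log W^2$ is the R\'enyi entropy of $X$ of order $1/2$. The $\chi^2$-privacy-utility function is
\[
F(\epsilon)\defined\sup\left\{\chi^2(X;Y)\mid S\to X\to Y,\ \chi^2(S;Y)\leq\epsilon\right\}.
\]
The result that we improve is \cite[Theorem~2]{WVC}: for $0\leq\epsilon\leq T_1$,
\begin{equation}\label{eq:old}
\frac{n-1}{T_1}\,\epsilon\ \leq\ F(\epsilon)\ \leq\ G(\epsilon),
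\end{equation}
where $G$ is the concave piecewise linear function through the points $(T_{n-j},j)$, $0\leq j\leq n-1$.

\subsubsection*{A Mapping Guided by the PICs}
In Section~\ref{sec:walk} we build a random walk of posteriors. Each step follows the direction with the least leakage per unit of utility, until some symbol is ruled out. An eigenvalue interlacing inequality limits how long the symbols survive. All of our lower bounds are achieved by time-sharing between two stopping levels of this walk.

\subsubsection*{Fractional Partitions}
Theorem~\ref{thm:frac} in Section~\ref{sec:frac} bounds $F$ from below by the value of a convex quadratic program. For uniform $X$ it implies that, for every $k\in[n]$,
\begin{equation}\label{eq:unif}
F\left(\frac{2T_k}{k}\right)\geq\frac nk-1 .
\end{equation}
The constant $2$ is the best possible. Moreover, for uniform $X$ the program gives the worst-case value of $1+F$ up to a factor $1+o(1)$, provided that its value and the rank of the source are $o(n)$ (Corollary~\ref{cor:exact}).

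\subsubsection*{The Worst-Case PUT}
Our main result is Theorem~\ref{thm:main} in Section~\ref{sec:main}. Define
\begin{equation}\label{eq:Phi}
\Phi(\epsilon)\defined\min\Bigg\{\mu\epsilon+\sum_{j=0}^{n-1}\ \sum_{\substack{x,y\in C_j\\x\neq y}}\sqrt{p_xp_y}\Bigg\}.
\end{equation}
The minimum is over $\mu\geq0$ and over partitions of $[n]$ into possibly empty cells $C_0,\dots,C_{n-1}$ with $|C_0|\leq1$ and $|C_j|\leq\mu\lambda_j$ for $j\geq1$. Every source satisfies
\[
\tfrac1{258}\,\Phi(\epsilon)\leq F(\epsilon)\leq G(\epsilon),\qquad 0\leq\epsilon\leq T_1 .
\]
Conversely, fix any marginal and any list of PICs, scaled so that $T_1\leq p_n$. Then some source has $F(\epsilon)\leq10\,\Phi(\epsilon)$, and some source has $F=G$. For uniform $X$, the converse to the lower bound needs no scaling.

\subsection{Related Work}

Describing a mapping by the distribution of its posteriors goes back at least to Witsenhausen and Wyner \cite{WW}. It was applied to $\chi^2$-information by Hsu \etal\ \cite{Hsu}. Calmon \etal\ \cite{Calmon} characterized when $F(0)>0$. Rassouli and G\"und\"uz \cite{RG} reduced perfect privacy to a linear program over the vertices of a polytope. The function $F$ is known to equal $G$ for $\epsilon\leq p_n\lambda_{n-1}$ when $\lambda_{n-1}>0$ \cite[Theorem~3]{WVC}. Zamani \etal\ \cite{ZOS,ZZSS} used singular vectors to design mappings under pointwise leakage constraints, chiefly for invertible channels and small leakage. The analogous problem for Shannon information is NP-hard \cite{BV}.

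The strongest earlier estimates that we know of come from unbiased sparsification, although they were not stated in terms of privacy. Improving on Haverbeck \etal\ \cite{Hav}, Wang and Li \cite[Theorem~1]{WL} proved the following for $k\leq m\leq n$ and $k<n$. A probability vector is the mean of a random $m$-sparse probability vector that preserves $k-1$ given statistics, and whose covariance is at most $\frac{n-m}{(m-k+1)(n-k)}$ times the residual covariance of a single draw. Preserving the first $k-1$ principal functions, and applying the Cauchy--Schwarz inequality on the support, turns this into
\begin{equation}\label{eq:WL}
F\left(\frac{(n-m)\,T_k}{(m-k+1)(n-k)}\right)\geq\frac{W^2}{m}-1 .
\end{equation}
For uniform $X$ and $1\ll k\ll n$, this yields utility about $2n/(3k)$ at the leakage $2T_k/k$, whereas \eqref{eq:unif} yields about $n/k$. For non-uniform $X$, both \eqref{eq:WL} and the lower bound in \eqref{eq:old} can be smaller than Theorem~\ref{thm:main} by a factor of order $n$ (Example~\ref{ex:gap}). The quantity $T_k/k$ also governs positive kernel quadrature \cite{NSU}.

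Martingales that move to the boundary of a polytope appear in the cube method of Deville and Till\'e \cite{DT} and in \cite{WL}. The idea of passing to extreme points inside a nested sequence of eigenspaces is due to Ball and Prodromou \cite{BP}, who used it for central sections of the cube. Our walk adapts that idea by recomputing the eigenvector on each face. The partition in the proof of Theorem~\ref{thm:main} is a capacitated form of Graham's scheduling rule \cite{Graham}.

\subsection{Notation}

Vectors and matrices are in bold, $\|\cdot\|$ is the Euclidean norm, and $a_+\defined\max\{a,0\}$. We write $w_x\defined\sqrt{p_x}$, so that $\bw$ is a unit vector, and $p(C)\defined\sum_{x\in C}p_x$. The $\chi^2$-information is
\[
\chi^2(X;Y)\defined\sum_{x,y}\frac{P_{X,Y}(x,y)^2}{P_X(x)P_Y(y)}-1 .
\]
We use the Courant--Fischer theorem, Cauchy interlacing and Ky Fan's maximum principle in their standard forms \cite{HJ}.

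\section{Principal Inertia Components}\label{sec:pic}

Let $\bQ$ have entries $P_{S,X}(s,x)/\sqrt{P_S(s)p_x}$. Its largest singular value is $1$, with right singular vector $\bw$. The PICs are the squares of the remaining singular values \cite[Theorem~1]{Calmon}. Hence
\[
\bB\defined\bQ^T\bQ-\bw\bw^T=\sum_{j=1}^{n-1}\lambda_j\bu_j\bu_j^T
\]
for an orthonormal basis $\bu_1,\dots,\bu_{n-1}$ of $\bw^\perp$. Let $\Delta\defined\{\bz\in\R^n\mid\bz\geq0,\ \bw^T\bz=1\}$. The following reformulation is standard.

\begin{lem}\label{lem:post}
For any mapping $P_{Y|X}$, the random vector $\bZ$ with entries $Z_x\defined P_{X|Y}(x|Y)/w_x$ lies in $\Delta$, has mean $\bw$, and satisfies
\[
\chi^2(X;Y)=\E\|\bZ\|^2-1=\E\|\bZ-\bw\|^2,\qquad\chi^2(S;Y)=\E[\bZ^T\bB\bZ].
\]
Every finitely supported random vector in $\Delta$ with mean $\bw$ arises in this way.
\end{lem}
\begin{proof}See Appendix~\ref{app:post}.\end{proof}

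For the converse results we need sources with a prescribed matrix $\bB$. A \textit{chain} is a sequence $\cP_0,\dots,\cP_{n-1}$ of partitions of $[n]$ in which $\cP_j$ has $j+1$ non-empty cells and refines $\cP_{j-1}$. We write $\bPi_j$ for the orthogonal projection onto the span of the restrictions of $\bw$ to the cells of $\cP_j$.

\begin{lem}\label{lem:real}
Fix a marginal $p$ and numbers $1\geq\lambda_1\geq\dots\geq\lambda_{n-1}\geq0$. Put $\lambda_0=1$ and $\lambda_n=0$.
\begin{enumerate}
\item If $0<T_1\leq p_n$, then for every orthonormal basis $\bu_1,\dots,\bu_{n-1}$ of $\bw^\perp$ some source with marginal $p$ has $\bB=\sum_j\lambda_j\bu_j\bu_j^T$.
\item For every chain, some source with marginal $p$ has $\bQ^T\bQ=\sum_{j=0}^{n-1}(\lambda_j-\lambda_{j+1})\bPi_j$.
\end{enumerate}
In both cases the PICs are $\lambda_1,\dots,\lambda_{n-1}$.
\end{lem}
\begin{proof}See Appendix~\ref{app:real}.\end{proof}

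\section{A Privacy-Assuring Mapping Guided by the PICs}\label{sec:walk}

For $I\subseteq[n]$ with $|I|\geq2$, let
\[
\gamma(I)\defined\min\left\{\bv^T\bB\bv\mid\|\bv\|=1,\ \bv\perp\bw,\ \bv\text{ is supported on }I\right\},
\]
and fix a minimizer $\bv_I$. Put $\gamma(I)=\infty$ when $|I|=1$. The number $\gamma(I)$ is the cheapest rate, in leakage per unit of utility, at which a posterior supported on $I$ can be refined. It can only increase when $I$ shrinks.

\begin{defn}\label{def:walk}
The \textit{walk} starts at $\bw$. Suppose that the current state $\bz$ has support $I$ with $|I|\geq2$. The line $\bz+\R\bv_I$ meets $\Delta$ in a segment that has $\bz$ in its relative interior. The walk moves to one of the two endpoints, with the probabilities that make the mean equal to $\bz$.

For $s\in\R$, let $\bZ^s$ be the first state whose support $I$ satisfies $\gamma(I)>s$. Let $I_s$ be that support, and let $Y_s$ be the disclosed variable that corresponds to $\bZ^s$ by Lemma~\ref{lem:post}.
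\end{defn}

Each step removes a symbol from the support, so there are at most $n-1$ steps. The variable $Y_s$ is constant for $s<0$ and reveals $X$ for $s\geq\lambda_1$. To sample $Y_s$ given $X=x$, one multiplies the probability of each move $\bz\to\bz'$ by $z'_x/z_x$. A sample therefore costs at most $n-1$ eigenvector computations.

\begin{lem}\label{lem:walk}
For $s\geq0$ we have $\chi^2(S;Y_s)\leq s\,\chi^2(X;Y_s)$. For $\mu>0$,
\begin{equation}\label{eq:identity}
1+\chi^2(X;Y_{1/\mu})-\mu\,\chi^2(S;Y_{1/\mu})=\int_0^1\E\|\bZ^{s/\mu}\|^2\,ds .
\end{equation}
Furthermore, with $\Lambda(\mu)\defined\max_s\{\chi^2(X;Y_s)-\mu\chi^2(S;Y_s)\}$,
\begin{equation}\label{eq:dual}
F(\epsilon)\geq\inf_{\mu>0}\{\mu\epsilon+\Lambda(\mu)\},
\end{equation}
and the right-hand side is achieved by time-sharing between two of the variables $Y_s$.
\end{lem}
\begin{proof}See Appendix~\ref{app:walk}.\end{proof}

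The utility is large when the supports are small, so we need to show that symbols are ruled out early. The next inequality does this. In its applications, $\tau_x$ is the time for which the symbol $x$ survives.

\begin{lem}\label{lem:inter}
Let $\bR$ be a positive semidefinite $n\times n$ matrix, let $\cV\subseteq\R^n$ be a subspace of codimension at most $k$, and let $\tau_1,\dots,\tau_n\in[0,1]$. Suppose that, for every $s\in[0,1)$, all $\bv\in\cV$ supported on $\{x\mid\tau_x>s\}$ satisfy $\bv^T\bR\bv\geq s\|\bv\|^2$. Then
\[
\sum_{x=1}^n(\tau_x-R_{xx})_+\leq k .
\]
\end{lem}
\begin{proof}See Appendix~\ref{app:inter}.\end{proof}

\begin{rem}
The first step alone at least doubles the range in \cite[Theorem~3]{WVC}. It moves to $\bw+a\bv$ or $\bw-b\bv$, where $\bv=\bv_{[n]}$, $a=w_x/|v_x|$ and $b=w_y/|v_y|$ for some $x\neq y$. Since $|v_xv_y|\leq1/2$, its utility is $ab\geq2\sqrt{p_{n-1}p_n}$. Its leakage is $\lambda_{n-1}ab$. So if $\lambda_{n-1}>0$, then $F(\epsilon)=\epsilon/\lambda_{n-1}$ for all $\epsilon\leq2\sqrt{p_{n-1}p_n}\,\lambda_{n-1}$.
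\end{rem}

\section{Fractional Partitions:\\A Convex Program for the Guaranteed Utility}\label{sec:frac}

The following picture explains the form of our bounds. Suppose that $S$ reveals the sum of the $Z_x$ over a cell $C$. Keeping that sum fixed limits the contribution of $C$ to $\|\bZ\|^2$ to $(\sum_{x\in C}w_x)^2$. If leakage has price $\mu$, then a PIC of size $\lambda_j$ can enforce this on a cell of about $\mu\lambda_j$ symbols. We will show that no source can do substantially more harm than this.

\begin{defn}\label{def:frac}
A \textit{fractional partition} is an array $\xi_{xj}\geq0$, with $x\in[n]$ and $0\leq j\leq n-1$, such that $\sum_j\xi_{xj}=1$ for each $x$. Its \textit{sizes} and \textit{loads} are $a_j\defined\sum_x\xi_{xj}$ and $\sigma_j\defined\sum_x\xi_{xj}w_x$. It is \textit{$\mu$-admissible} if $a_j\leq\mu\lambda_j$ for all $j\geq1$. We define
\[
L(\epsilon)\defined\min\Bigg\{\mu\epsilon+\sum_{j=0}^{n-1}\sigma_j^2\ \Bigg|\ \mu\geq0,\ \xi\text{ is $\mu$-admissible}\Bigg\}.
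\]
\end{defn}

This is a convex quadratic program in $(\mu,\xi)$. The minimum is attained, because increasing $\mu$ beyond $n$ divided by the smallest positive PIC does not enlarge the set of admissible $\xi$.

\begin{thm}\label{thm:frac}
For every source and every $\epsilon\geq0$,
\[
1+F(\epsilon)\geq L(\epsilon).
\]
\end{thm}
\begin{proof}See Appendix~\ref{app:frac}.\end{proof}

\begin{cor}\label{cor:closed}
Let $k\in[n]$. For every source,
\begin{align}
1+F(\epsilon)&\geq\frac{W^2}{k+T_k/\epsilon}&&\text{if }\epsilon>0,\label{eq:closed1}\\
1+F(\epsilon)&\geq\frac{W^2}{k}&&\text{if }\epsilon\geq\frac{2W\sqrt{p_1}\,T_k}{k}.\label{eq:closed2}
\end{align}
\end{cor}
\begin{proof}See Appendix~\ref{app:closed}.\end{proof}

Inequality \eqref{eq:closed1} recovers \eqref{eq:WL}, apart from having $k$ in place of $k-1$ and lacking the factor $(n-m)/(n-k)$. For uniform $X$ we have $W^2=n$ and $W\sqrt{p_1}=1$, so \eqref{eq:closed2} becomes \eqref{eq:unif}.

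\section{Integral Partitions:\\The Worst-Case PUT}\label{sec:main}

The bound $L(\epsilon)-1$ can be negative, because a fractional partition may split a heavy symbol. It also allows the cell with index $0$ to have any size. To obtain a bound of the right order for all marginals and all $\epsilon$, we remove both freedoms.

\begin{defn}
For $C\subseteq[n]$, let
\[
V(C)\defined\sum_{x,y\in C,\ x\neq y}w_xw_y=\Big(\sum_{x\in C}w_x\Big)^2-p(C).
\]
A partition $\cC=(C_0,\dots,C_{n-1})$ of $[n]$, with empty cells allowed, is \textit{$\mu$-admissible} if $|C_0|\leq1$ and $|C_j|\leq\mu\lambda_j$ for $j\geq1$. Its \textit{cost} is $V(\cC)\defined\sum_jV(C_j)$. As in \eqref{eq:Phi}, $\Phi(\epsilon)$ is the minimum of $\mu\epsilon+V(\cC)$ over $\mu\geq0$ and $\mu$-admissible $\cC$.
\end{defn}

Admissibility forces $\mu T_1\geq n-1$, so $\Phi(\epsilon)$ is never below the lower bound in \eqref{eq:old}.

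\begin{thm}\label{thm:main}
Fix a marginal $p$, numbers $1\geq\lambda_1\geq\dots\geq\lambda_{n-1}\geq0$ with $T_1>0$, and $\epsilon\in[0,T_1]$. Among the sources with this marginal and these PICs, the following hold.
\begin{enumerate}
\item Every source satisfies $F(\epsilon)\geq\Phi(\epsilon)/258$.
\item If $T_1\leq p_n$, some source satisfies $F(\epsilon)\leq10\,\Phi(\epsilon)$.
\item If $p$ is uniform, some source satisfies $F(\epsilon)\leq\Phi(\epsilon)$.
\item If $T_1\leq p_n$, some source satisfies $F(\epsilon)=G(\epsilon)$.
\end{enumerate}
\end{thm}
\begin{proof}See Appendices~\ref{app:lower} and~\ref{app:upper}.\end{proof}

Multiplying $\epsilon$ and all the PICs by the same factor leaves $\Phi$, $L$ and the bounds in \eqref{eq:old} and \eqref{eq:WL} unchanged. Such a rescaling can always arrange that $T_1\leq p_n$. Consequently, any lower bound on $F(\epsilon)$ that depends only on $p$, the PICs and $\epsilon$, and that shares this invariance, is at most $10\,\Phi(\epsilon)$. Any upper bound of this kind is at least $G(\epsilon)$. Example~\ref{ex:scale} shows that the condition $T_1\leq p_n$ cannot simply be deleted from part~2.

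For uniform data, part~3 shows that Theorem~\ref{thm:frac} has the correct constant.

\begin{cor}\label{cor:exact}
In the setting of Theorem~\ref{thm:main}, let $p$ be uniform, let $d$ be the number of positive PICs, and suppose that $L=L(\epsilon)<n$. Then the infimum over all sources with this marginal and these PICs satisfies
\[
L\ \leq\ 1+\inf F(\epsilon)\ \leq\ \left(\frac{n+d}{n-\sqrt{nL}}\right)^2L .
\]
In particular, $1+\inf F(\epsilon)=(1+o(1))L$ when $d=o(n)$ and $L=o(n)$.
\end{cor}
\begin{proof}See Appendix~\ref{app:exact}.\end{proof}

\section{Examples}

\begin{example}[Perfect privacy]
Let $2\leq r\leq n$. For every marginal,
\[
\frac{W^2}{r}-1\ \leq\ \inf_{|\mathcal S|\leq r}F(0)\ \leq\ \frac{W^2-1}{r-1}.
\]
The left inequality is \eqref{eq:closed2} with $T_r=0$. It also follows from the vertex description in \cite{RG}.

For the right inequality, note that a uniformly random assignment of the symbols to $r-1$ cells has expected cost $(W^2-1)/(r-1)$. Fix a partition of at most this cost. For $x\in C_j$, let $S=j$ with probability $w_n/w_x$, and let $S=0$ otherwise. Then $P_{S|Y}(j|Y)=w_n\sum_{x\in C_j}Z_x$, so perfect privacy forces $\sum_{x\in C_j}Z_x=\sum_{x\in C_j}w_x$. Since $\bZ\geq0$, this gives $\|\bZ\|^2\leq1+V(\cC)$.
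\end{example}

\begin{example}[The constant in \eqref{eq:unif}]
Fix $c\in(0,2)$ and a rational $\eta\in(0,1)$ with $\eta<2-c$. Let $X$ be uniform. Take $k-1$ PICs equal to $1$, followed by $\eta n$ PICs equal to $1/n$, so that $T_k=\eta$. With $\mu=n$, use $k-1$ cells of size $(1-\eta)n/(k-1)$ and $\eta n$ singletons, choosing $n$ so that these are integers. Part~3 of Theorem~\ref{thm:main} gives a source with
\[
1+F\left(\frac{cT_k}{k}\right)\leq\frac nk\left(c\eta+(1-\eta)^2\frac{k}{k-1}\right)+\eta .
\]
Since $c\eta+(1-\eta)^2<1$, this is less than $n/k$ when $k$ is large and $n$ is much larger.
\end{example}

\begin{example}[Comparison with earlier bounds]\label{ex:gap}
Let $n=2r$ with $r\geq3$, and let $\delta$ be sufficiently small in terms of $r$. Take $r+1$ light symbols of probability $\delta^2$ and $r-1$ equiprobable heavy symbols. Let $\lambda_1=\dots=\lambda_{r-1}=\lambda>0$, let the other PICs vanish, and put $\epsilon=\lambda\delta/\sqrt r$.

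If $\mu\lambda\geq r/2$, then $\mu\epsilon\geq\delta\sqrt r/2$. Otherwise a $\mu$-admissible partition has at most $r$ non-empty cells, each with at most $r/2$ symbols. Then either two heavy symbols share a cell, or at least $r/2$ light symbols share a cell with a heavy one. In both cases the cost is at least $\delta\sqrt r$. Hence every such source has $F(\epsilon)\geq\delta\sqrt r/516$.

The lower bound in \eqref{eq:old} is at most $3\delta/\sqrt r$. Since $W^2<r$, the bound \eqref{eq:WL} is positive only for $m\leq r-1$. Its ratio of utility to leakage is then at most
\[
\frac rm\cdot\frac{2(m-k+1)}{\lambda(r-k)}\leq\frac{2r}{\lambda(r-1)}\leq\frac3\lambda .
\]
So even with time-sharing, \eqref{eq:WL} gives at most $3\delta/\sqrt r$. The gain over both bounds is of order $n$.
\end{example}

\begin{example}[Large PICs and a skewed marginal]\label{ex:scale}
Let $p=(\frac{1-\delta}2,\frac{1-\delta}2,\delta)$ with $\delta$ small, and let $(\lambda_1,\lambda_2)=(1,0)$. Then $\Phi(0)\leq\sqrt{2\delta}$. Because $\lambda_1=1$, the non-constant function $u_1(X)/w_X$ is determined by $S$. Because $\lambda_2=0$, it takes only two values, so it is constant on a pair $\{x,y\}$. A step of the walk supported on this pair leaks nothing and has utility $p_x+p_y$. Hence every such source has $F(0)\geq1/2$.
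\end{example}

\section{Conclusion}

We determined, up to a universal constant, the scale-invariant guarantee on $\chi^2$-utility that follows from the marginal of the data and the PICs of the source. For uniform data we also found the worst case asymptotically, in the regime of Corollary~\ref{cor:exact}. One family of mappings achieves all of these guarantees.

Two questions remain open. We did not optimize the constants $258$ and $10$, and we do not know their best values. For non-uniform $X$ with $T_1>p_n$, our lower bounds hold but we have no matching converse. Example~\ref{ex:scale} shows that the worst case there depends on the absolute size of the PICs.

\begin{appendices}

\section{Proofs from Section~\ref{sec:pic}}

\subsection{Lemma~\ref{lem:post}}\label{app:post}
\begin{proof}
The statements $\bZ\in\Delta$, $\E\bZ=\bw$ and $\E\|\bZ\|^2=1+\chi^2(X;Y)$ follow from the definitions. By the Markov property, $(\bQ\bZ)_s=P_{S|Y}(s|Y)/\sqrt{P_S(s)}$. Hence
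\[
1+\chi^2(S;Y)=\E\|\bQ\bZ\|^2=1+\E[\bZ^T\bB\bZ].
\]
Conversely, given $\bZ$, put $P_{Y|X}(\bz|x)=\Pr(\bZ=\bz)z_x/w_x$. This is a channel because $\E\bZ=\bw$. Its output has the law of $\bZ$, and $P_{X|Y}(x|\bz)=w_xz_x$.
\end{proof}

\subsection{Lemma~\ref{lem:real}}\label{app:real}
\begin{proof}
For part~1, let $S$ take the values $(j,\pm)$ with $\lambda_j>0$, and put
\[
P_{S|X}((j,\pm)|x)=\frac{\lambda_j}{2T_1}\left(1\pm\sqrt{T_1}\,\frac{u_j(x)}{w_x}\right).
\]
These numbers sum to one. They are non-negative because $|u_j(x)|\leq1$ and $T_1\leq p_x$. Since $\bu_j\perp\bw$, we have $P_S(j,\pm)=\lambda_j/(2T_1)$. The rows of $\bQ$ are therefore $\sqrt{\lambda_j/(2T_1)}\,(\bw\pm\sqrt{T_1}\bu_j)^T$, which gives the claim.

For part~2, let $J$ be independent of $X$ with $\Pr(J=j)=\lambda_j-\lambda_{j+1}$. Let $S$ consist of $J$ and the cell of $\cP_J$ that contains $X$. The row of $\bQ$ indexed by $(j,C)$ is $\sqrt{\Pr(J=j)/p(C)}$ times the restriction of $\bw$ to $C$. This gives the formula for $\bQ^T\bQ$. The projections are nested, so the one-dimensional range of $\bPi_j-\bPi_{j-1}$ has eigenvalue $\lambda_j$.
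\end{proof}

\section{Proofs from Section~\ref{sec:walk}}

\subsection{Lemma~\ref{lem:walk}}\label{app:walk}
\begin{proof}
Let $\bD_i$ be the $i$-th increment of the walk, with $\bD_i=0$ after the walk has ended. Let $\gamma_i$ be the value of $\gamma$ on the support just before this step. The $\gamma_i$ are non-decreasing, so
\[
\bZ^s=\bw+\sum_i\ind{\gamma_i\leq s}\bD_i .
\]
Each $\gamma_i$ is determined by the past, and each $\bD_i$ has conditional mean zero. Also $\bB\bw=0$, and $\bD_i^T\bB\bD_i=\gamma_i\|\bD_i\|^2$ when $\gamma_i<\infty$. Orthogonality of martingale increments gives
\[
\chi^2(X;Y_s)=\E\sum_{i:\gamma_i\leq s}\|\bD_i\|^2,\qquad\chi^2(S;Y_s)=\E\sum_{i:\gamma_i\leq s}\gamma_i\|\bD_i\|^2 .
\]
The first claim follows. So does \eqref{eq:identity}, because $\int_0^1\ind{\gamma_i\leq s/\mu}\,ds=(1-\mu\gamma_i)_+$.

There are only finitely many distinct variables $Y_s$, and one of them is constant. Under time-sharing with a disclosed index, utility and leakage are both linear in the mixing weights. Maximizing the utility subject to leakage at most $\epsilon$ is then a feasible linear program with two constraints. It has an optimal solution with at most two non-zero weights. By duality its value is $\min_{\mu\geq0}\{\mu\epsilon+\Lambda(\mu)\}$. Since $\Lambda$ is continuous, this equals the infimum in \eqref{eq:dual}.
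\end{proof}

\subsection{Lemma~\ref{lem:inter}}\label{app:inter}
\begin{proof}
List the symbols with $\tau_x>R_{xx}$ as $x_1,\dots,x_m$, in non-increasing order of $\tau_x$. Let $\bR'$ be the corresponding principal submatrix of $\bR$.

Fix $k<i\leq m$. The vectors of $\cV$ supported on $\{x_1,\dots,x_i\}$ form a space of dimension at least $i-k$. On this space $\bv^T\bR\bv\geq s\|\bv\|^2$ for every $s<\tau_{x_i}$. By the Courant--Fischer theorem, the $(i-k)$-th largest eigenvalue of $\bR'$ is at least $\tau_{x_i}$. All eigenvalues of $\bR'$ are non-negative, so
\[
\sum_{i=1}^mR_{x_ix_i}\geq\sum_{k<i\leq m}\tau_{x_i}\geq\sum_{i=1}^m\tau_{x_i}-k .\qedhere
\]
\end{proof}

\section{Proofs from Section~\ref{sec:frac}}

\subsection{Theorem~\ref{thm:frac}}\label{app:frac}
\begin{proof}
Fix $\mu>0$. The load vectors of the $\mu$-admissible fractional partitions form a compact convex set. Let $(t_0,\dots,t_{n-1})$ be its point of least norm, and put $t_n=0$. By \eqref{eq:identity} and \eqref{eq:dual}, it suffices to prove that
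\begin{equation}\label{eq:goal}
\int_0^1\E\|\bZ^{s/\mu}\|^2\,ds\geq\sum_jt_j^2 .
\end{equation}

\textit{Step 1: the $t_j$ are non-increasing.} Take a minimizing $\xi$, with sizes $a_j$, and suppose that $i<j$ and $t_i<t_j$. Then $a_j>0$. If $a_i<a_j$, column $i$ has spare capacity, and we move a small fraction $\eta$ of column $j$ to column $i$. If $a_i\geq a_j$, we exchange the fraction $\eta$ of column $j$ with the fraction $\eta a_j/a_i$ of column $i$, which preserves both sizes. Either operation transfers a small positive load from $j$ to $i$. This lowers the norm, a contradiction.

\textit{Step 2: the survival times.} Let $\tau_x$ be the length of the interval $\{s\in[0,1]\mid x\in I_{s/\mu}\}$. For $k\in[n]$, put
\[
\bR_k=\mu\sum_{j\geq k}\lambda_j\bu_j\bu_j^T,\qquad b_k(x)=(\bR_k)_{xx},\qquad\cV_k=\{\bw,\bu_1,\dots,\bu_{k-1}\}^\perp .
\]
The forms $\bR_k$ and $\mu\bB$ agree on $\cV_k$. Moreover $\{x\mid\tau_x>s\}\subseteq I_{s/\mu}$ and $\gamma(I_{s/\mu})>s/\mu$. So Lemma~\ref{lem:inter} applies to every path of the walk, and gives
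\begin{equation}\label{eq:surv}
\sum_x(\tau_x-b_k(x))_+\leq k\qquad(k\in[n]).
\end{equation}

\textit{Step 3: a fractional partition from the eigenvectors.} Put $b_0(x)=\infty$, and note that $b_n(x)=0$. For each $x$, the intervals
\[
J_{xj}=[0,1]\cap[b_{j+1}(x),b_j(x)),\qquad0\leq j\leq n-1,
\]
partition $[0,1]$. Let $\xi'_{xj}$ be their lengths. For $j\geq1$ we have $\xi'_{xj}\leq\mu\lambda_ju_j(x)^2$, so $\xi'$ is $\mu$-admissible. Let $\sigma'_j$ be its loads. The optimality condition for the point of least norm gives
\begin{equation}\label{eq:foc}
\sum_jt_j\sigma'_j\geq\sum_jt_j^2 .
\end{equation}

\textit{Step 4: the utility.} Define $\theta_x(s)=t_j$ for $s\in J_{xj}$. Then
\[
\theta_x(s)^2=\sum_{k=1}^n(t_{k-1}^2-t_k^2)\,\ind{s\geq b_k(x)},
\]
and the coefficients are non-negative by Step~1. For $z\geq0$ we have $z^2\geq2\theta z-\theta^2\ind{z>0}$. Apply this with $z=Z^{s/\mu}_x$, whose mean is $w_x$, and $\theta=\theta_x(s)$. Summing over $x$, integrating over $s$ and using \eqref{eq:surv}, we obtain
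\begin{align*}
\int_0^1\E\|\bZ^{s/\mu}\|^2\,ds
&\geq2\sum_jt_j\sigma'_j-\sum_{k=1}^n(t_{k-1}^2-t_k^2)\,\E\sum_x(\tau_x-b_k(x))_+\\
&\geq2\sum_jt_j\sigma'_j-\sum_{k=1}^nk\,(t_{k-1}^2-t_k^2)\\
&=2\sum_jt_j\sigma'_j-\sum_jt_j^2 .
\end{align*}
Together with \eqref{eq:foc}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Corollary~\ref{cor:closed}}\label{app:closed}
\begin{proof}
Let $\xi$ be $\mu$-admissible, and put $y=\sum_{j\geq k}\sigma_j$. The other $k$ loads sum to $W-y$, so $\sum_j\sigma_j^2\geq(W-y)^2/k$. We can write $y=\sum_x\eta_xw_x$ with $\eta_x\in[0,1]$ and $\sum_x\eta_x\leq\mu T_k$. Hence $y\leq w_1\mu T_k$, and $y^2\leq\mu T_k$ by the Cauchy--Schwarz inequality.

If $T_k=0$, then $y=0$ and both claims follow from Theorem~\ref{thm:frac}. Otherwise,
\[
\mu\epsilon+\sum_j\sigma_j^2\geq\frac{\epsilon y^2}{T_k}+\frac{(W-y)^2}{k}\geq\frac{W^2}{k+T_k/\epsilon},
\]
which proves \eqref{eq:closed1}. Under the hypothesis of \eqref{eq:closed2} we have $\mu\epsilon\geq2Wy/k$, so the objective is at least $(W^2+y^2)/k$.
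\end{proof}

\section{Proofs from Section~\ref{sec:main}}

The \textit{load} of a cell is the sum of its weights $w_x$. Suppose that a non-empty cell $C$ has largest weight $\omega$ and load $\omega+\rho$. Since $p(C)\leq\omega(\omega+\rho)$, we have the first of the two inequalities
\begin{equation}\label{eq:cell}
V(C)\geq\rho^2,\qquad V(C)\geq2\omega\rho .
\end{equation}
The second follows by counting only the pairs that contain the heaviest symbol.

\subsection{Theorem~\ref{thm:main}, Part 1}\label{app:lower}
\begin{proof}
By \eqref{eq:dual}, it suffices to show that $\mu\epsilon+\Lambda(\mu)\geq\Phi(\epsilon)/258$ for all $\mu>0$. Put $\mu_0=(n-1)/(2T_1)$. In Steps~1--4 we assume that $\mu\geq\mu_0$.

\textit{Step 1: the mapping.} Stop the walk at $s=1/(2\mu)$. Write $\bZ=\bZ^s$, $I=I_s$ and $U=\chi^2(X;Y_s)$. Lemma~\ref{lem:walk} gives $\Lambda(\mu)\geq U/2$.

Put $\ell_j=4\mu\lambda_j$, and let $r-1$ be the number of indices with $\ell_j\geq1$. Then
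\[
\sum_{j<r}\ell_j\geq4\mu T_1-(n-1)\geq n-1,
\]
and in particular $r\geq2$. Let $\bK=\sum_{j<r}\ell_j\bu_j\bu_j^T$. Since $\bv^T\bK\bv\geq4\mu\,\bv^T\bB\bv-\|\bv\|^2$ and $\gamma(I)>s$,
\begin{equation}\label{eq:K}
\bv^T\bK\bv\geq\|\bv\|^2\quad\text{for all }\bv\perp\bw\text{ supported on }I .
\end{equation}
As $\bK$ has rank $r-1$, this implies $|I|\leq r$.

Let $\pi_x=\Pr(x\in I)$ and $P=\sum_{x>r}p_x$. The Cauchy--Schwarz inequality gives $\E Z_x^2\geq p_x/\pi_x$. Hence
\begin{equation}\label{eq:U}
U\geq\sum_xp_x\Big(\frac1{\pi_x}-1\Big)\geq\sum_xp_x(1-\pi_x)\geq P,
\end{equation}
where the last step uses $|I|\leq r$. Let $\pi^*_{r+1}\geq\dots\geq\pi^*_n$ be the numbers $\pi_{r+1},\dots,\pi_n$ in sorted order. By the rearrangement inequality and \eqref{eq:U},
\begin{equation}\label{eq:2U}
\sum_{x>r}\frac{p_x}{\pi^*_x}\leq\sum_{x>r}\frac{p_x}{\pi_x}\leq U+P\leq2U .
\end{equation}

\textit{Step 2: the partition.} Call the symbols $x\leq r$ \textit{leaders} and the others \textit{followers}. Set $C_0=\{1\}$. For $1\leq j<r$, put the leader $r+1-j$ in $C_j$, and call $C_j$ \textit{full} once it holds at least $8\ell_j$ followers. Place the followers $x=r+1,\dots,n$ in this order. Each goes into a cell of least current load among those of $C_1,\dots,C_{r-1}$ that are not full. Such a cell exists because $\sum_{j<r}\ell_j\geq n-1$.

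At the end $|C_j|\leq8\ell_j+2\leq10\ell_j$, so the partition is $40\mu$-admissible. Let $V$ be its cost, and let $\rho_j$ be the total weight of the followers in $C_j$. Let $t_x$ be the load of the cell that receives $x$, just before $x$ is placed. The $t_x$ are non-decreasing in $x$. By construction and by \eqref{eq:cell},
\begin{equation}\label{eq:V}
V=2\sum_{x>r}w_xt_x,\qquad\sum_j\rho_j^2\leq V .
\end{equation}

\textit{Step 3: followers with large $t_x$ rarely survive.} Fix $\theta>0$. Let $h$ be the number of leaders with $w_x>\theta/2$, and let $a$ be the number of cells with $\rho_j>\theta/2$. We claim that
\begin{equation}\label{eq:claim}
\sum_{x>r:\ t_x>\theta}\pi^*_x\ \leq\ 4a+2\cdot\ind{\theta^2\leq4P}+2\sum_{x\leq h}(1-\pi_x).
\end{equation}
We may assume that some $t_x$ exceeds $\theta$. Then some cell has load above $\theta$, so $a\geq1$ or $h\geq1$. Put
\[
h'=\max\{h,1\},\qquad N=\sum_{a<j\leq r-h'}\ell_j .
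\]
The cells $C_j$ with $1\leq j\leq r-h'$ have leaders of weight at most $\theta/2$. So all but at most $a$ of them have final load at most $\theta$. Those cells were already full when the first follower with $t_x>\theta$ was placed. Since the $\ell_j$ are non-increasing, at least $8N$ followers precede that one. Therefore, for every set $\cE$ of at most $8N$ followers,
\begin{equation}\label{eq:exc}
\sum_{x>r:\ t_x>\theta}\pi^*_x\leq\sum_{x>r,\ x\notin\cE}\pi_x .
\end{equation}

To choose $\cE$, let $\bg_x=(\sqrt{\ell_j}\,u_j(x))_{j<r}\in\R^{r-1}$. Then $\bv^T\bK\bv=\|\sum_xv_x\bg_x\|^2$, and $\sum_x\bg_x\bg_x^T$ is diagonal with entries $\ell_1,\dots,\ell_{r-1}$. Given $b$ vectors in $\R^{r-1}$, take a subspace $\cU$ of dimension $\min\{a+b,r-1\}$ that contains them and the first $a$ coordinate vectors. Let $\bPi$ be the orthogonal projection onto $\cU^\perp$. Ky Fan's principle, applied on the coordinates $a+1,\dots,r-1$, gives
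\begin{equation}\label{eq:kyfan}
\sum_x\|\bPi\bg_x\|^2\leq\sum_{a<j\leq r-1-b}\ell_j .
\end{equation}
We choose the $b$ vectors in one of two ways.

\textit{Case 1: $h\geq1$ and $\theta^2>4P$.} Use the $b=h-1$ vectors $\bg_x/w_x-\bg_1/w_1$, $2\leq x\leq h$. The right-hand side of \eqref{eq:kyfan} is $N$. There is a vector $\bc$ with $\bPi\bg_x=w_x\bc$ for all $x\leq h$. Since $p_1>\theta^2/4>P$, we have $P\|\bc\|^2\leq\|\bPi\bg_1\|^2\leq N$. Put $\by_x=\bPi\bg_x-w_x\bc$ and $k=a+h$. Then
\[
\sum_{x>r}\|\by_x\|^2\leq2N+2P\|\bc\|^2\leq4N .
\]

\textit{Case 2: $h=0$ or $\theta^2\leq4P$.} Use the $b=h$ vectors $\bg_x$, $x\leq h$. Put $\by_x=\bPi\bg_x$ and $k=a+h+1$. By \eqref{eq:kyfan}, $\sum_x\|\by_x\|^2\leq N$.

In both cases $\by_x=0$ for $x\leq h$, and the set $\cE=\{x>r\mid\|\by_x\|^2>1/2\}$ has at most $8N$ elements. The subspace
\[
\cV=\Big\{\bv\perp\bw\ \Big|\ \sum_xv_x\bg_x\perp\cU\Big\}
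\]
has codimension at most $k$. On $\cV$ we have $\bv^T\bK\bv=\|\sum_xv_x\by_x\|^2$. By \eqref{eq:K}, Lemma~\ref{lem:inter} applies to the Gram matrix of the $\by_x$ with $\tau_x=\ind{x\in I}$. It gives $\sum_{x\in I}(1-\|\by_x\|^2)_+\leq k$. Taking expectations,
\[
\sum_{x\leq h}\pi_x+\frac12\sum_{x>r,\ x\notin\cE}\pi_x\leq k .
\]
In Case~1, $k-h=a$. In Case~2, $k-h=a+1$, and either $\theta^2\leq4P$ or $a\geq1$. So in both cases $k-h\leq2a+\ind{\theta^2\leq4P}$. With \eqref{eq:exc}, this proves \eqref{eq:claim}.

\textit{Step 4: the cost is $O(U)$.} Multiply \eqref{eq:claim} by $2\theta$ and integrate over $\theta>0$. By \eqref{eq:U} and \eqref{eq:V},
\[
\sum_{x>r}\pi^*_xt_x^2\leq16\sum_j\rho_j^2+8P+8\sum_{x\leq r}p_x(1-\pi_x)\leq16(V+U).
\]
The Cauchy--Schwarz inequality, \eqref{eq:2U} and \eqref{eq:V} now give
\[
\frac{V^2}{4}\leq\Big(\sum_{x>r}\frac{p_x}{\pi_x^*}\Big)\Big(\sum_{x>r}\pi_x^*t_x^2\Big)\leq32\,U(V+U).
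\]
Hence $V\leq129U$, and
\[
\mu\epsilon+\Lambda(\mu)\geq\mu\epsilon+\frac{V}{258}\geq\frac{40\mu\epsilon+V}{258}\geq\frac{\Phi(\epsilon)}{258}.
\]

\textit{Step 5: the case $\mu<\mu_0$.} Disclosing $X$ gives $\Lambda(\mu)\geq n-1-\mu T_1\geq(n-1)/2$. Every partition has cost at most $W^2-1\leq n-1$. So the partition of Step~2 for $\mu_0$ shows that
\[
\Phi(\epsilon)\leq40\mu_0T_1+n-1=21(n-1).
\]
Thus $\Lambda(\mu)\geq\Phi(\epsilon)/42$.
\end{proof}

\subsection{Theorem~\ref{thm:main}, Parts 2--4}\label{app:upper}
\begin{proof}
Let $(\mu,\cC)$ attain $\Phi(\epsilon)$, and put $V=V(\cC)$. We may assume that $|C_0|=1$, since moving a symbol into an empty $C_0$ does not increase the cost. The PICs are non-increasing, so we may also assume that the other non-empty cells are $C_1,\dots,C_{r-1}$, in non-increasing order of size. Then $r\geq2$, and $\mu\lambda_j\geq1$ for $1\leq j<r$.

For an arbitrary mapping, put $\bv=\bZ-\bw$ and $e(C)=\sum_{x\in C}v_x$. Since $\bZ\geq0$,
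\begin{equation}\label{eq:star}
\E\sum_{x\in C}v_x^2\leq\E\Big(\sum_{x\in C}Z_x\Big)^2-p(C)=V(C)+\E\,e(C)^2 .
\end{equation}

\textit{Part 3.} Take a chain in which, for $j\leq r-1$, the partition $\cP_j$ consists of $C_1,\dots,C_j$ and the set of the remaining symbols. Use the source in part~2 of Lemma~\ref{lem:real}. For uniform $p$ we have $\|\bPi_j\bv\|^2=\sum_{C\in\cP_j}e(C)^2/|C|$, which is non-decreasing in $j$. Therefore
\[
\mu\,\bv^T\bB\bv\geq\sum_{i=1}^{r-1}\frac{\mu\lambda_i}{|C_i|}\,e(C_i)^2+\mu\lambda_{r-1}\,e(C_0)^2\geq\sum_{i=0}^{r-1}e(C_i)^2 .
\]
Summing \eqref{eq:star} over the cells gives $\chi^2(X;Y)\leq V+\mu\chi^2(S;Y)$. Hence $F(\epsilon)\leq\Phi(\epsilon)$.

\textit{Part 2.} We first modify the partition so that singletons carry a constant fraction of the probability when $V\leq1$. Write $C_r=C_0$ and $m=\lfloor r/2\rfloor$. For $i\in[m]$, remove the heaviest symbol of $C_{2i-1}\cup C_{2i}$ and call the remainder $D_i$. Let $A$ consist of the removed symbols, together with the single symbol of $C_r$ if $r$ is odd. Then $|A|=r-m$ and $|D_i|\leq2\mu\lambda_i$.

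Consider one pair of cells $C,C'$, where $C$ contains the removed symbol. Let their largest weights be $\omega\geq\omega'$ and their loads be $\omega+\rho$ and $\omega'+\rho'$. By \eqref{eq:cell},
\[
V(D_i)=V(C)-2\omega\rho+V(C')+2\rho(\omega'+\rho')\leq V(C)+V(C')+\rho^2+\rho'^2\leq2V(C)+2V(C').
\]
Thus $\sum_iV(D_i)\leq2V$.

Designate one heaviest symbol in each non-empty cell of $\cC$. By \eqref{eq:cell}, the other symbols have total probability at most $V/2$. The set $A$ carries at least half of the probability of the designated symbols. So $p(A)\geq1/4$ when $V\leq1$.

Now put $g=\sum_{x\in A}w_xv_x=\Pr(X\in A\mid Y)-p(A)$, and define the positive semidefinite form
\[
\cK(\bv)=\sum_{i=1}^me(D_i)^2+\Bigg(\sum_{x\in A}v_x^2-\frac{g^2}{p(A)}\Bigg).
\]
By \eqref{eq:star},
\begin{equation}\label{eq:conv}
\chi^2(X;Y)\leq2V+\E\,\cK(\bv)+\frac{\E g^2}{p(A)} .
\end{equation}
We have $\E g=0$, $|g|\leq1$ and $\E g^2\leq p(A)$. If $V>1$, the last term of \eqref{eq:conv} is therefore at most $V$.

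Suppose that $V\leq1$. Let $\omega_i$ be the largest weight in $D_i$, and put
\[
\eta=\sum_i\omega_i\,e(D_i),\qquad\zeta=\sum_i\sum_{x\in D_i}(\omega_i-w_x)Z_x\geq0 .
\]
Since $\sum_i\omega_i^2\leq1$, we have $\eta^2\leq\cK(\bv)$. By \eqref{eq:cell}, $\E\zeta\leq\frac12\sum_iV(D_i)\leq V$. The relation $\bv\perp\bw$ reads $g=\zeta-\E\zeta-\eta$. Hence
\[
\E g^2=\E[g\zeta]-\E[g\eta]\leq V+\tfrac12\E g^2+\tfrac12\E\,\cK(\bv),
\]
so that $\E g^2\leq2V+\E\,\cK(\bv)$. For both ranges of $V$, \eqref{eq:conv} now yields
\begin{equation}\label{eq:ten}
\chi^2(X;Y)\leq10V+5\,\E\,\cK(\bv).
\end{equation}

The non-zero eigenvalues of $\cK$ are $|D_1|,\dots,|D_m|$, together with $r-m-1$ eigenvalues equal to $1$. So its $j$-th largest eigenvalue is at most $2\mu\lambda_j$ for every $j\leq n-1$. By interlacing, the same holds for its restriction to $\bw^\perp$. Let $\bu_1,\dots,\bu_{n-1}$ be orthonormal eigenvectors of that restriction, in non-increasing order of eigenvalue. Use the source in part~1 of Lemma~\ref{lem:real}. Then $\cK(\bv)\leq2\mu\,\bv^T\bB\bv$ on $\bw^\perp$, and \eqref{eq:ten} gives
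\[
F(\epsilon)\leq10V+10\mu\epsilon=10\,\Phi(\epsilon).
\]

\textit{Part 4.} Take any chain, and let $\bu_{n-j}$ be a unit vector in the range of $\bPi_j-\bPi_{j-1}$. Use the source in part~1 of Lemma~\ref{lem:real}. If $Y$ is the cell of $\cP_j$ that contains $X$, then $\E[\bZ\bZ^T]=\bPi_j$. Hence $\chi^2(X;Y)=j$ and $\chi^2(S;Y)=T_{n-j}$. Time-sharing between these mappings gives $F\geq G$, and \eqref{eq:old} gives equality.
\end{proof}

\subsection{Corollary~\ref{cor:exact}}\label{app:exact}
\begin{proof}
The left inequality is Theorem~\ref{thm:frac}. For the right one, let $(\mu,\xi)$ attain $L$, with sizes $a_j$. Then $L=\mu\epsilon+\sum_ja_j^2/n$, so $a_0\leq\sqrt{nL}<n$. Also $a_j=0$ for $j>d$.

Put $c=(n+d)/(n-a_0)\geq1$. Then
\[
\sum_{j=1}^d\lfloor ca_j\rfloor\geq c(n-a_0)-d=n .
\]
So there is a partition with $C_0=\emptyset$ and $|C_j|\leq ca_j$ for $j\geq1$, and it is $c\mu$-admissible. Its cost satisfies $1+V(\cC)=\sum_j|C_j|^2/n$. Hence
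\[
1+\Phi(\epsilon)\leq c\mu\epsilon+\frac{c^2}{n}\sum_ja_j^2\leq c^2L .
\]
Part~3 of Theorem~\ref{thm:main} completes the proof.
\end{proof}

\end{appendices}

\end{document}
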